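\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\term}{\mathscr{T}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{estimate}{Estimate}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

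\title[Continuous dependence in the uniform norm]
{On the optimal modulus of continuous dependence for degenerate
convection-diffusion equations under uniform perturbations of the nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how solutions of $\partial_tu+\nabla\cdot f(u)=\Delta A(u)$ depend on
a Lipschitz flux $f$ and a maximal monotone graph $A$, when no derivative of the
perturbation is small. We prove that, for periodic $BV$ data in any dimension,
changing $f$ by $\gamma$ in the uniform norm and $A$ by $\delta$ in the graph
distance changes the solution by $\mathcal{O}(\gamma^{1/2}+\delta^{1/4})$ in
$L^1$. Both exponents are optimal. This gives the sharp quantitative form, with
convection included, of the continuous dependence theorem of B\'enilan and
Crandall. We also find the optimal exponents for rougher data, and a local
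estimate in the whole space for Lipschitz diffusion functions. The proof smooths
the Kru\v{z}kov entropy by the Green functions of two Krein strings whose masses
are built from the two diffusions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The nonlinearities of a convection-diffusion model are rarely known exactly.
They are fitted to measurements, tabulated, smoothed, or replaced by polygonal
functions before anything is computed. These operations control the values of
the nonlinearities, but in general not their derivatives. It is therefore useful
to have stability estimates that involve values only, and that survive when the
diffusion vanishes or becomes singular.

We consider this question for the problem
\begin{equation}\label{eq:u}
 \begin{cases}
  \partial_tu+\nabla\cdot f(u)=\Delta A(u), & 0<t<T,\\
  u(0,x)=u_0(x),
 \end{cases}
\end{equation}
with bounded data on the torus $\T^d=\R^d/\Z^d$ or on $\R^d$, $d\ge1$. Our
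standing assumptions are
\begin{equation}\label{eq:ass}
 \begin{gathered}
 \text{$f:\R\to\R^d$ is Lipschitz with constant at most $L$,}\\
 \text{$A$ is a maximal monotone graph in $\R^2$ with $0\in A(0)$.}
 \end{gathered}
\end{equation}
The graph may have horizontal parts, where the equation is hyperbolic, and
vertical parts, where it is elliptic. Conservation laws, the porous medium and
fast diffusion equations, and Stefan problems are all included. When $A$ is a
continuous function, the right notion of solution is the entropy solution of
Kru\v{z}kov \cite{Kruzkov}, Vol'pert and Hudjaev \cite{VH}, and Carrillo
\cite{Carrillo}. We compare $u$ with the solution of
\begin{equation}\label{eq:v}
 \partial_tv+\nabla\cdot g(v)=\Delta B(v),\qquad v(0,x)=v_0(x),
\end{equation}
where $(g,B)$ also satisfies \eqref{eq:ass}.

The basic qualitative result is due to B\'enilan and Crandall \cite{BC}: without
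convection, the solutions converge in $L^1$ when the graphs converge. Results of
this kind for other equations, convection included, can be found in
\cite{ABKO,DET,Maliki}. They rest on compactness and give no rate.

The basic quantitative result is due to Cockburn and Gripenberg \cite{CG}. For
$u_0=v_0\in BV$ it reads
\begin{equation}\label{eq:CG}
 \norm{u(t)-v(t)}_{L^1}\le C\abs{u_0}_{BV}
 \Bigl(t\norm{f'-g'}_\infty+\sqrt t\,\bigl\|\sqrt{A'}-\sqrt{B'}\bigr\|_\infty\Bigr).
\end{equation}
It has been extended to variable coefficients, anisotropic diffusion, and
fractional diffusion \cite{KR,CK,ACJ}, always in terms of derivatives of the
nonlinearities. The right-hand side of \eqref{eq:CG} need not be small when
$A-B$ is, unless $A'$ and $B'$ have a prescribed modulus of continuity. Bouchut
and Perthame \cite{BP} obtained estimates in weaker norms. These give the modulus
$\norm{f-g}_\infty^{1/2}$ for conservation laws, and they cover nonlinear
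diffusion when $B\equiv0$. There are also estimates for the dependence on the
exponent of the porous medium equation \cite{Lukkari,CGS}, and for Richards'
equation in one dimension \cite{BFGP}. The introduction of \cite{ACJ} surveys the
subject.

If there is no convection and $A,B$ are functions, the classical $H^{-1}$ method
gives a rate. Let $u_0=v_0\in BV(\T^d)$ and $z=u-v$. Then
\[
 \frac12\frac{d}{dt}\norm{z}_{H^{-1}}^2\le\norm{A-B}_\infty\norm{z}_{L^1},
 \qquad \norm{z}_{L^1}^2\le C\abs{z}_{BV}\norm{z}_{H^{-1}},
\]
so that $\norm{z}_{L^1}\le C\norm{A-B}_\infty^{1/3}$. Nonlinear convection
destroys the first inequality. For the full equation and two general diffusions,
we know of no estimate in terms of $\norm{A-B}_\infty$ or of the distance
between the graphs.

In this paper we find the optimal one. Let $\gamma$ be the uniform distance
between the fluxes and $\delta\le\norm{A-B}_\infty$ the distance between the
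graphs, cf.~\eqref{eq:dist}. For periodic data with $v_0\in BV$ we prove
\begin{equation}\label{eq:rate}
 \norm{u(t)-v(t)}_{L^1}\le\norm{u_0-v_0}_{L^1}+C\bigl(\gamma^{1/2}+\delta^{1/4}\bigr),
\end{equation}
where $C$ does not depend on any regularity or nondegeneracy of $A$ and $B$. We
also show that the exponent $1/4$ cannot be improved, even when $d=1$, $f=g$, and
$A,B$ are uniformly Lipschitz. Thus convection really does lower the exponent
from $1/3$ to $1/4$.

Let us describe the argument formally. Suppose that $A,B$ are smooth and, for the
moment, that $f=g=0$. As in \cite{Kruzkov,Kuznetsov}, we double the variables
with a mollifier $J=J_r(x-y)$. Let $S(p,q)$ be convex in each variable, and
evaluate it at $p=u(t,x)$, $q=v(t,y)$. Writing $a=A'(p)$ and $b=B'(q)$, we get
\[
 \frac{d}{dt}\iint JS
 =-\iint J\Bigl(aS_{pp}\abs{\nabla u}^2+bS_{qq}\abs{\nabla v}^2
 +(a+b)S_{pq}\nabla u\cdot\nabla v\Bigr).
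\]
We complete the square, as in \cite{CG,CP}. What is left is a term involving
$S_p+S_q$, which is harmless if $S$ is close to $\abs{p-q}$, and the term
$\iint JN\,\nabla u\cdot\nabla v$ with the \emph{defect}
\[
 N=\Bigl(\sqrt{b\,S_{pp}}-\sqrt{a\,S_{qq}}\Bigr)^2 .
\]
For $S=\abs{p-q}$, the defect is $2(\sqrt{A'}-\sqrt{B'})^2$ times the Dirac mass
on the diagonal, and one arrives at \eqref{eq:CG}. A translation invariant
smoothing of $\abs{p-q}$ does not help, since it does not average out the
oscillations of $A'$ and $B'$. The smoothing has to be adapted to the diffusions.
For a single diffusion function, Karlsen, Risebro, and Storr\o{}sten \cite{KRS}
adapt the contraction functional of \cite{CP} by mollifying in the variable
$A(u)$. With two diffusion functions we need something else, namely an
approximate solution of the wave equation $b\,S_{pp}=a\,S_{qq}$ with rough
coefficients.

We obtain it by applying the resolvent of $A'(p)^{-1}\partial_p^2$ in $p$, and
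the resolvent of $B'(q)^{-1}\partial_q^2$ in $q$, to the function $\abs{p-q}$.
These are the operators of two Krein strings, or equivalently the generators of
two one-dimensional diffusions \cite{DM,IM}. With this choice,
$b\,S_{pp}-a\,S_{qq}$ is an integral against $A'-B'$, and the derivative can be
removed by an integration by parts. We first add a small density $\eta$ to both
strings. The smoothing then has width at most $C\delta/\eta$, and the defect has
mass at most $C\eta$ per unit length. Proving the last bound for arbitrary strings
is the main step (Lemma~\ref{lem:defect}). The doubling, the defect, and the
convection contribute errors of order
\[
 r,\qquad \frac{\eta}{r},\qquad \frac{\delta}{\eta r},
\]
which balance for $\eta=r^2$ and $r=\delta^{1/4}$. To allow unbounded slopes we
use $u+A(u)$ as the unknown, and we also double the time variable.

Our result is sharp in the class \eqref{eq:ass}. It does not decide what happens
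under a uniform bound on $f''$ and $g''$, where the best exponent of
$\norm{A-B}_\infty$ lies between $1/4$ and $1/3$ (Remark~\ref{rem:third}). In the
whole space we assume that $A$ and $B$ are Lipschitz. Anisotropic diffusion is
not treated.

Section~\ref{sec:prelim} collects a priori estimates and recalls the entropy
formulation. The main results are stated in Section~\ref{sec:main}. The smoothed
entropy is constructed in Section~\ref{sec:S}, and the periodic estimate is
proved in Section~\ref{sec:proof}. Section~\ref{sec:cauchy} deals with the whole
space, and Section~\ref{sec:sharp} with optimality.

\section{Regular approximations and entropy solutions}\label{sec:prelim}

Following Minty \cite{Minty}, we set
\[
 X_A=(I+A)^{-1},\qquad W_A=I-X_A.
\]
Both functions are nondecreasing, $1$-Lipschitz, and zero at the origin, and
$p\mapsto(X_A(p),W_A(p))$ parametrizes the graph of $A$. Fix $M>0$. We call $u_0$
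\emph{admissible for $A$} if
\[
 X_A(-M)\le u_0\le X_A(M).
\]
If $A$ is a function, this says that $\abs{u_0+A(u_0)}\le M$. Up to
Section~\ref{sec:cauchy}, $C$ denotes a constant depending only on $d,L,M,T$. We
write $\norm{\cdot}_1$ and $\norm{\cdot}_2$ for the norms of $L^1(\T^d)$ and
$L^2(\T^d)$, and $J_r$ for a standard mollifier on $\R^d$ supported in
$\abs{x}\le r$.

A pair $(f,A)$ satisfying \eqref{eq:ass} is \emph{regular} if $f$ and $A$ are
smooth functions and $c\le A'\le 1/c$ for some $c>0$. Any pair can be
approximated by regular ones, with locally uniform convergence of $f$ and $X_A$.
To see this, mollify $f$ and $W_A$, restore $W_A(0)=0$, and replace $W_A$ by
$(1-2\eps)W_A+\eps I$. For a regular pair, \eqref{eq:u} has a unique bounded
solution, which is smooth for $t>0$ and continuous in time with values in $L^1$.
The following facts are classical \cite{LSU,VH}.

\begin{lemma}\label{lem:basic}
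Let $(f,A)$ be regular, and let $u,\tilde u$ solve \eqref{eq:u} on $\T^d$ with
admissible data. Then $\abs{u+A(u)}\le M$, the function
$t\mapsto\norm{u(t)-\tilde u(t)}_1$ is nonincreasing, and
\[
 \norm{\nabla u(t)}_1\le\abs{u_0}_{BV},\qquad
 \int_0^\infty\norm{\nabla A(u)}_2^2\,dt\le M^2 .
\]
\end{lemma}

The last bound follows on multiplying the equation by $A(u)$. We also need a
modulus of continuity in time that is independent of $A$.

\begin{lemma}\label{lem:time}
In the setting of Lemma~\ref{lem:basic}, put $\nu=1+\abs{u_0}_{BV}$ and
$\omega_u(t,h)=\sup_{0\le s\le h}\norm{u(t+s)-u(t)}_1$. Then $\omega_u$ is
nonincreasing in $t$, and
\begin{align}
 \int_0^t\norm{\nabla(u+A(u))}_1\,dt'&\le C\nu\,t^{1/2}, && 0<t\le 3T,\label{eq:grad}\\
 \omega_u(0,h)&\le C\nu\,h^{1/4}, && 0<h\le T,\label{eq:om0}\\
 \omega_u(t,h)&\le C\nu\,h^{1/2}t^{-1/4}, && 0<h\le t\le T.\label{eq:omt}
\end{align}
\end{lemma}

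\begin{proof}
The monotonicity and \eqref{eq:grad} follow from Lemma~\ref{lem:basic}.
Convolving the equation with $J_\eps$ and using
$\norm{u-J_\eps\star u}_1\le\eps\abs{u_0}_{BV}$, we find
\begin{equation}\label{eq:moll}
 \omega_u(t,h)\le C\nu(\eps+h)+\frac C\eps\int_t^{t+h}\norm{\nabla A(u)}_1\,dt'.
\end{equation}
The choice $t=0$, $\eps=h^{1/4}$ gives \eqref{eq:om0}. If $h\le t$, we average
\eqref{eq:moll} over the starting times in $(0,t)$. By monotonicity,
\[
 \omega_u(t,h)\le C\nu(\eps+h)+\frac{Ch}{\eps t}\int_0^{2t}\norm{\nabla A(u)}_1\,dt'
 \le C\nu\Bigl(\eps+h+\frac{h}{\eps\sqrt t}\Bigr).
\]
Now take $\eps=h^{1/2}t^{-1/4}$.
\end{proof}

\begin{definition}
Let $A$ be a continuous function. A bounded function
$u\in C([0,T];L^1_{\mathrm{loc}}(\R^d))$ with $u(0)=u_0$ is an \emph{entropy
solution} of \eqref{eq:u} if $A(u)\in L^2(0,T;H^1_{\mathrm{loc}}(\R^d))$ and, for
every $c\in\R$,
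\[
 \partial_t\abs{u-c}+\nabla\cdot\bigl(\sign(u-c)(f(u)-f(c))\bigr)
 \le\Delta\abs{A(u)-A(c)}\quad\text{in }\mathcal D'.
\]
\end{definition}

By Carrillo's theorem \cite{Carrillo}, see also \cite{KR,Panov}, two entropy
solutions of the same equation satisfy the Kato inequality
\begin{equation}\label{eq:kato}
 \partial_t\abs{u-\tilde u}+\nabla\cdot\bigl(\sign(u-\tilde u)(f(u)-f(\tilde u))\bigr)
 \le\Delta\abs{A(u)-A(\tilde u)}\quad\text{in }\mathcal D'.
\end{equation}
Hence entropy solutions are unique on $\T^d$, and also on $\R^d$ if $A$ is
Lipschitz.

\section{Distance between nonlinearities and main results}\label{sec:main}

We measure the difference between \eqref{eq:u} and \eqref{eq:v} by
\begin{equation}\label{eq:dist}
 \gamma=\sup_{\abs\xi\le M}\abs{f(\xi)-g(\xi)},\qquad
 \delta=\sup_{\abs p\le M}\abs{X_A(p)-X_B(p)}=\sup_{\abs p\le M}\abs{W_A(p)-W_B(p)}.
\end{equation}
Convergence of maximal monotone graphs means that $\delta\to0$ for every $M$. If
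$A$ and $B$ are functions, then
\[
 \delta\le\sup_{\abs\xi\le M}\abs{A(\xi)-B(\xi)}.
\]
Indeed, $\xi=X_A(p)$ satisfies
$\abs{\xi-X_B(p)}=\abs{X_B(\xi+B(\xi))-X_B(\xi+A(\xi))}\le\abs{A(\xi)-B(\xi)}$.

The next definition covers general graphs.

\begin{definition}\label{def:limit}
Let $u_0$ be periodic and admissible for $A$. Consider regular pairs $(f_n,A_n)$
with $f_n\to f$ and $X_{A_n}\to X_A$ locally uniformly, and data $u_{0,n}$,
admissible for $A_n$, with $u_{0,n}\to u_0$ in $L^1(\T^d)$. We call $u$ the
\emph{limit solution} of \eqref{eq:u} if, for every such sequence, the
corresponding solutions converge to $u$ in $C([0,T];L^1(\T^d))$.
\end{definition}

Such sequences exist, since we can truncate $u_0$. By Lemma~\ref{lem:basic} and
maximal monotonicity, a limit solution satisfies
$\partial_tu+\nabla\cdot f(u)=\Delta w$ for some $w\in L^2(0,T;H^1)$ with
$w\in A(u)$ a.e. If $A$ is a continuous function, the entropy inequalities pass
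to the limit, so the limit solution is the entropy solution.

\begin{theorem}\label{thm:main}
Let $(f,A)$ and $(g,B)$ satisfy \eqref{eq:ass}, and let $u_0,v_0$ be periodic and
admissible for $A$ and $B$, respectively. Then \eqref{eq:u} and \eqref{eq:v} have
limit solutions $u$ and $v$. Put
$\mu(\rho)=\sup_{\abs z\le\rho}\norm{v_0(\cdot+z)-v_0}_1$. There is a constant
$C=C(d,L,M,T)$ such that, for all $t\in[0,T]$ and $\rho\in(0,1]$,
\begin{equation}\label{eq:main}
 \norm{u(t)-v(t)}_1\le\norm{u_0-v_0}_1
 +C\Bigl(\rho+\mu(\rho)+\frac\gamma\rho+\frac\delta{\rho^3}\Bigr).
\end{equation}
In particular, if $\mu(\rho)\le C_0\rho^\sigma$ for some $\sigma\in(0,1]$, then
\begin{equation}\label{eq:holder}
 \norm{u(t)-v(t)}_1\le\norm{u_0-v_0}_1
 +C(1+C_0)\Bigl(\gamma^{\frac{\sigma}{1+\sigma}}+\delta^{\frac{\sigma}{3+\sigma}}\Bigr).
\end{equation}
\end{theorem}

For $v_0\in BV$ we may take $\sigma=1$, which gives \eqref{eq:rate}. For example,
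any graph can be replaced by a polygonal or staircase graph with $n$ pieces at
the cost of an error $\mathcal O(n^{-1/4})$.

In the whole space the estimate has to be local. The reason is that an
oscillation of small amplitude, spread over a large volume, has bounded mass and
variation, and yet it is damped by a uniformly small diffusion function. We set
\[
 \psi(x)=e^{-\sqrt{1+\abs x^2}},\qquad\norm{w}_\psi=\int_{\R^d}\abs w\psi\,dx .
\]

\begin{theorem}\label{thm:cauchy}
Assume in addition to \eqref{eq:ass} that $A$ and $B$ are Lipschitz functions
with constants at most $L$. Let $u,v$ be the entropy solutions of \eqref{eq:u}
and \eqref{eq:v} on $\R^d$ with admissible data, and put
$\mu_\psi(\rho)=\sup_{\abs z\le\rho}\norm{v_0(\cdot+z)-v_0}_\psi$. Then, for all
$t\in[0,T]$ and $\rho\in(0,1]$,
\[
 \norm{u(t)-v(t)}_\psi\le C\Bigl(\norm{u_0-v_0}_\psi+\rho+\mu_\psi(\rho)
 +\frac\gamma\rho+\frac\delta{\rho^3}\Bigr),\qquad C=C(d,L,M,T).
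\]
\end{theorem}

Periodic solutions are also solutions on $\R^d$, so the next result shows that
the exponents in both theorems are optimal.

\begin{theorem}\label{thm:sharp}
Fix $d\ge1$, $L,M,T>0$, and $\sigma\in(0,1]$. There are constants $c,C_0>0$ with
the following property. For each large integer $n$ and each of the two conditions
\begin{itemize}
 \item[(a)] $f=g$ and $\norm{A-B}_\infty\le C_0n^{-(3+\sigma)}$,
 \item[(b)] $A=B=0$ and $\norm{f-g}_\infty\le C_0n^{-(1+\sigma)}$,
\end{itemize}
there are nonlinearities satisfying that condition and the assumptions of
Theorem~\ref{thm:cauchy}, and admissible periodic data $u_0=v_0$ with
$\mu(\rho)\le C_0\rho^\sigma$, such that
\[
 \sup_{0\le t\le T}\norm{u(t)-v(t)}_1\ge c\,n^{-\sigma}.
\]
\end{theorem}

\section{A smoothed Kru\v{z}kov entropy}\label{sec:S}

In this section $(f,A)$ and $(g,B)$ are regular and $\eta\in(0,1]$ is a
parameter. We use $\delta$ only as an upper bound for the distance in
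\eqref{eq:dist}, so we may assume that $\delta>0$.

Let $a,b:\R\to[0,1]$ be continuous functions that equal $W_A'$ and $W_B'$ on
$[-M,M]$ and vanish outside $[-M-\delta,M+\delta]$. Then
\[
 \theta(\xi):=\int_0^\xi(a-b)\,d\zeta\qquad\text{satisfies}\qquad\abs\theta\le2\delta .
\]
We put $\alpha=a+\eta$, $\beta=b+\eta$, and
\begin{equation}\label{eq:par}
 \lambda=\frac{\eta}{64\,\delta^2},\qquad
 \kappa=\sqrt{\lambda\eta}=\frac{\eta}{8\delta},\qquad K=\sqrt{2\lambda}.
\end{equation}
Integrals without limits are taken over $\R$.

\subsection{Green functions of the strings}
Let $\phi_\pm=\phi_\pm^\alpha$ solve $\phi''=\lambda\alpha\phi$ and be equal to a
positive multiple of $e^{\pm\kappa\xi}$ near $\mp\infty$. These solutions are
positive and convex. Set $k_\pm=k_\pm^\alpha=\pm\phi_\pm'/\phi_\pm$, and normalize
the Wronskian by $(k_++k_-)\phi_+\phi_-=1$. The Green function of
$-\partial^2+\lambda\alpha$ and the associated resolvent kernel are
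\[
 G_\alpha(\xi,\zeta)=\phi_+(\min\{\xi,\zeta\})\,\phi_-(\max\{\xi,\zeta\}),\qquad
 \pi_\alpha(\xi,\zeta)=\lambda G_\alpha(\xi,\zeta)\alpha(\zeta).
\]
We use the same notation with $\beta$ in place of $\alpha$.

\begin{lemma}\label{lem:green}
The following statements hold, also with $\alpha$ and $\beta$ interchanged.
\begin{itemize}
 \item[(i)] $\kappa\le k_\pm^\alpha\le K$, and
 \[
  G_\alpha(\xi,\zeta)\le\frac{e^{-\kappa\abs{\xi-\zeta}}}{2\kappa},\qquad
  \abs{\partial_\xi G_\alpha}\le KG_\alpha,\qquad
  \int\abs{\partial_\xi G_\alpha}\,d\xi\le\frac1\kappa .
 \]
 \item[(ii)] $\pi_\alpha(\xi,\cdot)$ is a probability density with mean $\xi$ and
 variance at most $2/\kappa^2$, and
 \[
  \int\pi_\alpha(\xi,\zeta)\abs{\zeta-q}\,d\zeta=\abs{\xi-q}+2G_\alpha(\xi,q).
 \]
 \item[(iii)] $|k_\pm^\alpha-k_\pm^\beta|\le\kappa/2$, and
 $\lambda\int\alpha(\xi)G_\beta(\xi,q)\,d\xi\le2$.
\end{itemize}
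\end{lemma}

\begin{proof}
The function $k_+$ solves $k'=\lambda\alpha-k^2$ and equals $\kappa$ near
$-\infty$. Since $\kappa^2\le\lambda\alpha\le K^2$, it stays in $[\kappa,K]$. The
bound for $k_-$ follows by reflection. Moreover
$G_\alpha(\zeta,\zeta)=1/(k_++k_-)\le1/(2\kappa)$, and $G_\alpha(\cdot,\zeta)$
increases up to $\zeta$ and decreases afterwards. This proves (i).

If $w$ has polynomial growth and $w''$ is a constant or a finite measure, then
\[
 \int\pi_\alpha(\xi,\zeta)w(\zeta)\,d\zeta=w(\xi)+\int G_\alpha(\xi,\zeta)\,w''(d\zeta).
\]
Taking $w(\zeta)=1$, $\zeta$, $(\zeta-\xi)^2$, and $\abs{\zeta-q}$ gives (ii).

The function $y=k_+^\alpha-k_+^\beta-\lambda\theta$ satisfies
$y'=-(k_+^\alpha+k_+^\beta)(y+\lambda\theta)$, and $\abs y\le2\lambda\delta$ near
$-\infty$. Hence $\abs y\le2\lambda\delta$ everywhere, and
$|k_+^\alpha-k_+^\beta|\le4\lambda\delta=\kappa/2$. The same argument applies to
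$k_-$. Finally, by (i) and (ii),
\[
 \lambda\int\alpha G_\beta\,d\xi=1-\lambda\int\theta\,\partial_\xi G_\beta\,d\xi
 \le1+\frac{2\lambda\delta}{\kappa}=\frac54.\qedhere
\]
\end{proof}

\subsection{Definition and size of the entropy}
We define
\begin{equation}\label{eq:S}
 S(p,q)=\iint\pi_\alpha(p,\xi)\,\pi_\beta(q,\zeta)\abs{\xi-\zeta}\,d\xi\,d\zeta,
 \qquad\Xi(p,q)=S(p,q)-\abs{p-q}.
\end{equation}
Its second derivatives will be expressed through
$H(\xi)=G_\alpha(p,\xi)G_\beta(\xi,q)$ and
\[
 \Gamma_1(p,q)=2\lambda^2\int\beta H\,d\xi,\qquad
 \Gamma_2(p,q)=2\lambda^2\int\alpha H\,d\xi .
\]

\begin{lemma}\label{lem:S}
We have $S\in C^2(\R^2)$ and
\begin{equation}\label{eq:Spp}
 S_{pp}=\alpha(p)\Gamma_1,\qquad S_{qq}=\beta(q)\Gamma_2 .
\end{equation}
Furthermore, $0\le\Xi\le C\delta/\eta$ and, uniformly in the remaining variable,
\begin{gather}
 \int\abs{\Xi_p}\,dp\le C\frac\delta\eta,\qquad
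 \int\abs{\Xi_q}\,dq\le C\frac\delta\eta,\label{eq:width1}\\
 \int a(p)\bigl(\abs{\Xi_p}+\abs{\Xi_q}\bigr)\,dp\le C\frac{\delta}{\sqrt\eta},\qquad
 \int b(q)\bigl(\abs{\Xi_p}+\abs{\Xi_q}\bigr)\,dq\le C\frac{\delta}{\sqrt\eta}.
 \label{eq:width2}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:green}(ii) twice, in either order. This yields
\begin{equation}\label{eq:Xi}
 \Xi=2G_\beta(p,q)+2\int G_\alpha(p,\xi)\pi_\beta(q,\xi)\,d\xi
 =2G_\beta+\frac{\Gamma_1}\lambda=2G_\alpha+\frac{\Gamma_2}\lambda .
\end{equation}
For fixed $q$ we have $S=\int\pi_\alpha(p,\xi)w(\xi)\,d\xi$ with
$w=\abs{\cdot-q}+2G_\beta(\cdot,q)$. Therefore
$S_{pp}=\lambda\alpha(S-w)=\alpha\Gamma_1$, and the formula for $S_{qq}$ is
symmetric. The derivatives $S_p$, $S_q$, and $S_{pq}$ are obtained by
differentiating the kernels in \eqref{eq:S}, and they are continuous by dominated
convergence.

From \eqref{eq:Xi} and Lemma~\ref{lem:green} we read off
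\[
 0\le\Xi\le\frac2\kappa,\qquad\int\abs{\Xi_p}\,dp\le\frac4\kappa,\qquad
 \abs{\Xi_p}+\abs{\Xi_q}\le2K\Xi,\qquad\int\alpha(p)\,\Xi\,dp\le\frac6\lambda .
\]
The corresponding bounds for integrals in $q$ are symmetric. It remains to note
that $1/\kappa=8\delta/\eta$ and $K/\lambda=8\sqrt2\,\delta/\sqrt\eta$.
\end{proof}

\subsection{The defect}
We now estimate
\begin{equation}\label{eq:N}
 N(p,q)=\Bigl(\sqrt{b(q)S_{pp}}-\sqrt{a(p)S_{qq}}\Bigr)^2 .
\end{equation}
The densities $\alpha$ and $\beta$ may vary between $\eta$ and $1$ on every scale,
and $\Gamma_1/\Gamma_2$ need not be close to one at each point. What we prove is
an integrated bound.

\begin{lemma}\label{lem:defect}
For all $q_1<q_2$,
\[
 \int_{q_1}^{q_2}\!\!\int N(p,q)\,dp\,dq\le C\bigl(\eta\,(q_2-q_1)+\delta\bigr).
\]
\end{lemma}

\begin{proof}
Since $(\sqrt\alpha-\sqrt a)^2\le\eta$ and $(\sqrt\beta-\sqrt b)^2\le\eta$, it
follows from \eqref{eq:Spp} that
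\begin{equation}\label{eq:split}
 N\le3\bigl(\eta S_{pp}+\eta S_{qq}+N_0\bigr),\qquad
 N_0=\alpha(p)\beta(q)\bigl(\sqrt{\Gamma_1}-\sqrt{\Gamma_2}\bigr)^2 .
\end{equation}
Write $Q=[q_1,q_2]$ and recall that $\eta/\kappa=8\delta$.

\emph{Step 1: the first two terms.} We have
\[
 \tfrac12S_{pp}=\int\pi_\beta(q,\xi)\pi_\alpha(\xi,p)\,d\xi,\qquad
 \tfrac12S_{qq}=\int\pi_\alpha(p,\xi)\pi_\beta(\xi,q)\,d\xi .
\]
The first identity gives $\int_Q\int S_{pp}\,dp\,dq=2\abs Q$. By the second and
Lemma~\ref{lem:green}(ii), $\frac12S_{qq}(p,\cdot)$ is a probability density with
mean $p$ and variance at most $4/\kappa^2$. Chebyshev's inequality then gives
\[
 \iint_{\R\times Q}S_{qq}\,dp\,dq
 \le2\int\min\Bigl\{1,\frac{4}{\kappa^2\dist(p,Q)^2}\Bigr\}\,dp
 =2\abs Q+\frac{16}\kappa .
\]

\emph{Step 2: a weight.} With $\phi_\pm=\phi^\alpha_\pm$ and $k_\pm=k^\alpha_\pm$,
define
\begin{align*}
 l_\alpha(\xi,p)&=k_+(\xi), &\tau_\alpha(\xi,p)&=1-\frac{\phi_-'(p)}{\phi_-'(\xi)}
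 &&\text{if }p>\xi,\\
 l_\alpha(\xi,p)&=-k_-(\xi), &\tau_\alpha(\xi,p)&=1-\frac{\phi_+'(p)}{\phi_+'(\xi)}
 &&\text{if }p<\xi,
\end{align*}
and put $I_\alpha(\xi)=k_+(\xi)k_-(\xi)$. Define $l_\beta(\xi,q)$,
$\tau_\beta(\xi,q)$, and $I_\beta(\xi)$ in the same way. Since
$l_\alpha=\partial_\xi\log G_\alpha(\xi,p)$, we have $H'=(l_\alpha+l_\beta)H$.

Because $\lambda\alpha\phi_\pm=\phi_\pm''$, the density $\pi_\alpha(\xi,\cdot)$
has mass $k_-/(k_++k_-)$ to the right of $\xi$ and mass $k_+/(k_++k_-)$ to the
left. Hence
\begin{equation}\label{eq:fisher}
 \int l_\alpha(\xi,p)^2\,\pi_\alpha(\xi,p)\,dp=I_\alpha(\xi).
\end{equation}
For the same reason, $\tau_\alpha(\xi,p)$ is the mass between $\xi$ and $p$,
divided by the total mass on that side of $\xi$. Thus, when $p$ is distributed
according to $\pi_\alpha(\xi,\cdot)$, the variable $\tau_\alpha$ is uniform on
$(0,1)$ and independent of the side. In particular it is independent of
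$l_\alpha$.

We claim that, for all $p$ and $q$,
\begin{equation}\label{eq:hardy}
 \int I_\alpha(\xi)\,\tau_\alpha(\xi,p)H(\xi)\,d\xi\le2\lambda\int\alpha H\,d\xi .
\end{equation}
For $\xi<p$ set $y(\xi)=\phi_+(\xi)G_\beta(\xi,q)/\phi_-(\xi)$. Then
\[
 H(\xi)=\phi_-(p)\phi_-(\xi)y(\xi),\qquad
 \tau_\alpha(\xi,p)=\frac{\lambda}{k_-(\xi)\phi_-(\xi)}\int_\xi^p\alpha\phi_-\,d\zeta .
\]
By Lemma~\ref{lem:green}(i) and (iii),
\[
 \frac{y'}y\ge k_+^\alpha+k_-^\alpha-k_-^\beta\ge k_+^\alpha-\frac\kappa2
 \ge\frac{k_+^\alpha}2 .
\]
Fubini's theorem now gives
\begin{align*}
 \int_{-\infty}^pI_\alpha\tau_\alpha H\,d\xi
 &=\lambda\phi_-(p)\int_{-\infty}^p\alpha(\zeta)\phi_-(\zeta)
 \int_{-\infty}^\zeta k_+y\,d\xi\,d\zeta\\
 &\le2\lambda\phi_-(p)\int_{-\infty}^p\alpha\phi_-y\,d\zeta
 =2\lambda\int_{-\infty}^p\alpha H\,d\zeta .
\end{align*}
The integral over $\xi>p$ is treated by reflection, and \eqref{eq:hardy} follows.
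Adding the same inequality for $\beta$, we see that the weight
$w=I_\alpha\tau_\alpha+I_\beta\tau_\beta$ satisfies
\begin{equation}\label{eq:wH}
 \int wH\,d\xi\le\frac{\Gamma_1+\Gamma_2}{\lambda}.
\end{equation}

\emph{Step 3: a pointwise bound for $N_0$.} Since $\alpha-\beta=\theta'$,
\[
 \abs{\Gamma_1-\Gamma_2}=2\lambda^2\Bigl|\int\theta H'\,d\xi\Bigr|
 \le4\lambda^2\delta\int\abs{l_\alpha+l_\beta}H\,d\xi .
\]
Put $Y=(l_\alpha+l_\beta)^2/w$. By the Cauchy--Schwarz inequality and
\eqref{eq:wH},
\[
 \bigl(\sqrt{\Gamma_1}-\sqrt{\Gamma_2}\bigr)^2
 \le\frac{(\Gamma_1-\Gamma_2)^2}{\Gamma_1+\Gamma_2}
 \le16\lambda^3\delta^2\int YH\,d\xi .
\]
As $16\lambda\delta^2=\eta/4$, this means that
\begin{equation}\label{eq:N0}
 N_0(p,q)\le\frac\eta4\int Y(\xi,p,q)\,\pi_\alpha(\xi,p)\,\pi_\beta(\xi,q)\,d\xi .
\end{equation}

\emph{Step 4: integration.} Lemma~\ref{lem:green} shows that
$4/9\le I_\alpha/I_\beta\le9/4$. Consequently
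\[
 Y\le C\Bigl(\frac{l_\alpha^2}{I_\alpha}+\frac{l_\beta^2}{I_\beta}\Bigr)
 \frac1{\tau_\alpha+\tau_\beta}.
\]
Fix $\xi$. Under the product density $\pi_\alpha(\xi,p)\pi_\beta(\xi,q)$, the pair
$(\tau_\alpha,\tau_\beta)$ is uniform on the unit square and independent of
$(l_\alpha,l_\beta)$. The function $1/(\tau+\tau')$ is integrable on the square,
and bounded where $\tau'\ge1/2$. Using \eqref{eq:fisher}, we conclude that
\begin{equation}\label{eq:Ytail}
 \iint_{\{1-\tau_\beta\le\eps\}}Y\pi_\alpha\pi_\beta\,dp\,dq\le C\min\{1,\eps\},
 \qquad\eps>0 .
\end{equation}
Let $q=\xi+z$ with $z>0$, and write $\phi=\phi_-^\beta$. Convexity and
Lemma~\ref{lem:green}(i) give
\[
 \abs{\phi'(q)}\le\frac2z\,\phi(\xi+z/2)\le\frac2z\,e^{-\kappa z/2}\phi(\xi),
 \qquad\abs{\phi'(\xi)}\ge\kappa\phi(\xi).
\]
Thus $1-\tau_\beta\le2(\kappa z)^{-1}e^{-\kappa z/2}$, and the same is true for
$q=\xi-z$. Together with \eqref{eq:Ytail}, this yields
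\[
 \iint_{\R\times Q}Y\pi_\alpha\pi_\beta\,dp\,dq\le Ce^{-\kappa\dist(\xi,Q)/2}.
\]
Integrating in $\xi$ and using \eqref{eq:N0}, we obtain
$\iint_{\R\times Q}N_0\le C\eta(\abs Q+1/\kappa)$. The lemma follows from this,
Step~1, and \eqref{eq:split}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Until the last step of the proof, both pairs are regular and $v_0\in BV(\T^d)$.
We put $\nu=1+\abs{v_0}_{BV}$ and
\[
 U=u+A(u),\qquad V=v+B(v),\qquad F_1=f\circ X_A,\qquad F_2=g\circ X_B .
\]
Then $\abs U,\abs V\le M$, and the equations become
\begin{equation}\label{eq:UV}
 \begin{aligned}
 (1-a(U))\,\partial_tU+\nabla\cdot F_1(U)&=\Delta W_A(U),\\
 (1-b(V))\,\partial_tV+\nabla\cdot F_2(V)&=\Delta W_B(V).
 \end{aligned}
\end{equation}
On $[-M,M]$ we have $\abs{F_1'},\abs{F_2'}\le L$ and
$\abs{F_1-F_2}\le\gamma+L\delta$.

\subsection{The error equation}
For $p,q\in[-M,M]$ define
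\begin{align*}
 \cA(p,q)&=\int_q^pa(\xi)S_p(\xi,q)\,d\xi, &
 \cB(p,q)&=\int_p^qb(\xi)S_q(p,\xi)\,d\xi,\\
 \cF(p,q)&=\int_q^pF_1'(\xi)S_p(\xi,q)\,d\xi, &
 \cG(p,q)&=\int_p^qF_2'(\xi)S_q(p,\xi)\,d\xi,
\end{align*}
and $E=S-\cA$.

\begin{lemma}\label{lem:close}
On $[-M,M]^2$,
\begin{gather*}
 \abs{\cA-\cB}\le C\frac\delta{\sqrt\eta},\qquad
 \abs{\cF-\cG}\le C\Bigl(\gamma+\frac\delta\eta\Bigr),\\
 \bigl|E(p,q)-\abs{X_A(p)-X_B(q)}\bigr|\le C\frac\delta\eta .
\end{gather*}
\end{lemma}

\begin{proof}
We have $S_p=\sign(p-q)+\Xi_p$ and $S_q=\sign(q-p)+\Xi_q$. Hence
\eqref{eq:width1} and \eqref{eq:width2} give
\begin{equation}\label{eq:AF}
 \begin{aligned}
 \cA&=\abs{W_A(p)-W_A(q)}+\mathcal O(\delta/\sqrt\eta),\\
 \cF&=\sign(p-q)\bigl(F_1(p)-F_1(q)\bigr)+\mathcal O(\delta/\eta).
 \end{aligned}
\end{equation}
The same formulas hold for $\cB$ and $\cG$, with $W_B$ and $F_2$. Since
$\eta\le1$, the first two claims follow. For the third, use
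$0\le\Xi\le C\delta/\eta$ and
$\abs{p-q}-\abs{W_A(p)-W_A(q)}=\abs{X_A(p)-X_A(q)}$.
\end{proof}

Let $r,h>0$. Write $J=J_r(x-y)$, and let $j=j(s)$ be a smooth probability density
supported in $(0,h)$ with $\int\abs{j'}\le C/h$. From now on, functions of $p$
and $q$ are evaluated at $p=U(t,x)$ and $q=V(t+s,y)$. In particular, $a=a(U)$ and
$b=b(V)$. We abbreviate
\[
 \avg w=\int_0^h\int_{\T^d}\int_{\R^d}w\,dy\,dx\,ds,\qquad\Lambda(t)=\avg{jJE}.
\]
By Lemmas \ref{lem:basic} and \ref{lem:close},
\begin{equation}\label{eq:Lam}
 \bigl|\Lambda(t)-\norm{u(t)-v(t)}_1\bigr|
 \le C\Bigl(\frac\delta\eta+\nu r\Bigr)+\omega_v(t,h).
\end{equation}

\begin{lemma}\label{lem:error}
For $t>0$ we have $\Lambda'=\term_1+\term_2+\term_3$, where
\[
 \term_1=\avg{j'J(\cA-\cB)},\qquad
 \term_2=\avg{j\,\nabla J\cdot(\cF-\cG)},\qquad
 \term_3=-\avg{jJ\cD},
\]
and
\[
 \cD=aS_{pp}\abs{\nabla U}^2+bS_{qq}\abs{\nabla V}^2+(a+b)S_{pq}\nabla U\cdot\nabla V .
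\]
\end{lemma}

\begin{proof}
We have $E_p=(1-a)S_p$ and $E_q=(1-b)S_q+(\cB-\cA)_q$. Therefore, by
\eqref{eq:UV},
\[
 \frac{d}{dt}E=\partial_s(\cB-\cA)-\nabla_x\cdot\cF-\nabla_y\cdot\cG
 +S_p\,\Delta_xW_A(U)+S_q\,\Delta_yW_B(V).
\]
Multiply by $jJ$ and integrate by parts. The first term gives $\term_1$, and the
next two give $\term_2$. In the last two we integrate by parts with the operator
$\nabla_x+\nabla_y$, which annihilates $J$. This produces
\[
 -\avg{jJ\bigl((\nabla_x+\nabla_y)S_p\cdot a\nabla U
 +(\nabla_x+\nabla_y)S_q\cdot b\nabla V\bigr)}=\term_3.\qedhere
\]
\end{proof}

\subsection{The parabolic term}
Put $D=S_p+S_q$. This is a $C^1$ function, and it equals $\Xi_p+\Xi_q$ off the
diagonal. Define
\[
 \Theta_1(p,q)=\int_0^pa(\xi)D(\xi,q)\,d\xi+\int_0^qb(\xi)D(p,\xi)\,d\xi,\qquad
 \Theta_2(p,q)=\int_0^p\!\!\int_0^qN(\xi,\zeta)\,d\zeta\,d\xi .
\]
By \eqref{eq:width2} and Lemma~\ref{lem:defect},
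\begin{equation}\label{eq:Theta}
 \abs{\Theta_1}\le C\frac{\delta}{\sqrt\eta},\qquad
 \abs{\Theta_2(p,q)-\Theta_2(p,q')}\le C\bigl(\eta\abs{q-q'}+\delta\bigr).
\end{equation}

\begin{lemma}\label{lem:square}
We have $\cD\ge\nabla_x\cdot\nabla_y(\Theta_1-\Theta_2)$, and hence
$\term_3\le\avg{j\,\Delta J\,(\Theta_1-\Theta_2)}$.
\end{lemma}

\begin{proof}
Since $S_{pp},S_{qq}\ge0$, the definition \eqref{eq:N} gives
\begin{align*}
 aS_{pp}\abs{\nabla U}^2+bS_{qq}\abs{\nabla V}^2
 &\ge2\sqrt{abS_{pp}S_{qq}}\;\nabla U\cdot\nabla V\\
 &=(bS_{pp}+aS_{qq}-N)\,\nabla U\cdot\nabla V .
\end{align*}
It follows that $\cD\ge(aD_q+bD_p-N)\nabla U\cdot\nabla V$. The coefficient on the
right is $\partial_p\partial_q(\Theta_1-\Theta_2)$, which proves the first claim.
The second follows from $\nabla_x\cdot\nabla_yJ=-\Delta J$.
\end{proof}

\subsection{Bounds on the error terms}

\begin{estimate}\label{est:1}
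We have
\[
 \abs{\term_1}+\abs{\term_2}\le
 C\Bigl(\frac{\delta}{h\sqrt\eta}+\frac\gamma r+\frac\delta{r\eta}\Bigr).
\]
\end{estimate}

\begin{proof}
Combine Lemma~\ref{lem:close} with $\int\abs{j'}\le C/h$ and
$\int\abs{\nabla J_r}\le C/r$.
\end{proof}

\begin{estimate}\label{est:2}
We have
\[
 \term_3\le C\Bigl(\frac{\delta}{r^2\sqrt\eta}
 +\frac\eta r\int_0^hj(s)\norm{\nabla V(t+s)}_1\,ds\Bigr).
\]
\end{estimate}

\begin{proof}
We use Lemma~\ref{lem:square}, \eqref{eq:Theta}, and
$\int\abs{\Delta J_r}\le C/r^2$. The term containing $\Theta_1$ is at most
$C\delta/(r^2\sqrt\eta)$. Since $\Delta J$ has mean zero in $y$, we may subtract
$\Theta_2(U(t,x),V(t+s,x))$ from $\Theta_2$. Thus
\begin{align*}
 \abs{\avg{j\,\Delta J\,\Theta_2}}
 &\le C\avg{j\abs{\Delta J}\bigl(\eta\abs{V(t+s,y)-V(t+s,x)}+\delta\bigr)}\\
 &\le C\frac\eta r\int_0^hj(s)\norm{\nabla V(t+s)}_1\,ds+C\frac\delta{r^2}.\qedhere
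\end{align*}
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:main}}
Write $e(t)=\norm{u(t)-v(t)}_1$, and let $0<h\le t\le T/2$. Integrate
Lemma~\ref{lem:error} over $(t,2t)$. Using Estimates \ref{est:1} and \ref{est:2},
\eqref{eq:Lam}, and Lemma~\ref{lem:time} for $v$, we get
\begin{equation}\label{eq:step}
 \begin{aligned}
 e(2t)-e(t)\le{}&C\nu\Bigl(r+\frac{h^{1/2}}{t^{1/4}}+\frac{\eta\,t^{1/2}}{r}\Bigr)
 +C\frac\delta\eta\\
 &+Ct\Bigl(\frac\gamma r+\frac\delta{r\eta}+\frac\delta{h\sqrt\eta}
 +\frac\delta{r^2\sqrt\eta}\Bigr).
 \end{aligned}
\end{equation}
Fix $\rho\in(0,1]$ and set $R=\nu\rho+\gamma/\rho+\delta/\rho^3$. For
$\rho^8\le t\le T/2$ we choose
\[
 r=\rho\,t^{1/8},\qquad h=\rho^2t^{3/4},\qquad\eta=\rho^2t^{-1/4}.
\]
Then $h\le t$ and $\eta\le1$, as required. Each term in the first bracket of
\eqref{eq:step} equals $\rho t^{1/8}$. Up to the constant, the remaining five
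terms are
\[
 \frac\delta{\rho^2}t^{1/4},\qquad\frac\gamma\rho t^{7/8},\qquad
 \frac\delta{\rho^3}t^{9/8},\qquad\frac\delta{\rho^3}t^{3/8},\qquad
 \frac\delta{\rho^3}t^{7/8}.
\]
Hence
\begin{equation}\label{eq:dyadic}
 e(2t)\le e(t)+CR\,t^{1/8},\qquad\rho^8\le t\le T/2 .
\end{equation}

Suppose first that $u_0$ is the truncation of $v_0$ to $[X_A(-M),X_A(M)]$. Then
$\abs{u_0-v_0}\le\delta$ and $\abs{u_0}_{BV}\le\abs{v_0}_{BV}$. Applying
\eqref{eq:om0} to both solutions, we find
\[
 e(t)\le\delta+C\nu\rho^2\le CR\qquad\text{for }t\le\min\{2\rho^8,T\}.
\]
If $2\rho^8<t\le T$, choose $m$ with $\rho^8<2^{-m}t\le2\rho^8$, and add up
\eqref{eq:dyadic} at the times $t/2,\dots,2^{-m}t$. The resulting series is
geometric, so $e\le CR$ on $[0,T]$. For an arbitrary admissible $u_0$, the $L^1$
contraction for \eqref{eq:u} now gives
\[
 e(t)\le\norm{u_0-v_0}_1+CR .
\]

If $v_0$ is merely admissible, we apply this estimate to $J_\rho\star v_0$. That
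function is admissible, and it satisfies
\[
 \norm{J_\rho\star v_0-v_0}_1\le\mu(\rho),\qquad
 \abs{J_\rho\star v_0}_{BV}\le C\mu(\rho)/\rho .
\]
By the $L^1$ contraction for \eqref{eq:v}, we obtain \eqref{eq:main} for all
regular pairs.

Finally, let $(f,A)$ be general. Apply \eqref{eq:main} to two members $u_n,u_m$
of a sequence as in Definition~\ref{def:limit}. Let $n,m\to\infty$ and then
$\rho\to0$. This shows that $(u_n)$ is a Cauchy sequence in $C([0,T];L^1)$.
Interlacing two sequences, we see that the limit does not depend on the sequence.
Thus limit solutions exist, and \eqref{eq:main} passes to the limit. To get
\eqref{eq:holder}, take $\rho=\gamma^{1/(1+\sigma)}+\delta^{1/(3+\sigma)}$. If
this number exceeds one, use $e\le2M$ instead, and if it vanishes, let
$\rho\to0$. \qed

\section{Proof of Theorem \ref{thm:cauchy}}\label{sec:cauchy}

We first consider regular pairs with $A',B'\le L+1$. The weight satisfies
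$\abs{\nabla\psi}+\abs{\Delta\psi}\le C\psi$, and $\psi(x+z)\le C\psi(x)$ for
$\abs z\le1$. Testing \eqref{eq:kato} with $\psi$ gives, for two solutions of the
same equation,
\begin{equation}\label{eq:wcontr}
 \norm{v(t)-\tilde v(t)}_\psi\le e^{Ct}\norm{v_0-\tilde v_0}_\psi .
\end{equation}
Assume that $\nu:=1+\norm{\nabla v_0}_\psi$ is finite. Applying \eqref{eq:wcontr}
to translates, and arguing as for \eqref{eq:moll} with $\eps=\sqrt s$, we obtain
\begin{equation}\label{eq:wapriori}
 \norm{\nabla V(t)}_\psi\le C\nu,\qquad
 \norm{v(t+s)-v(t)}_\psi\le C\nu\sqrt s,\qquad t\le T+1,\ 0\le s\le1 .
\end{equation}

Let $r,h\le1$. In $\avg\cdot$ we now integrate over $x\in\R^d$, and we set
$\Lambda=\avg{jJ\psi E}$ with $\psi=\psi(x)$. The integrations by parts in Lemmas
\ref{lem:error} and \ref{lem:square} are justified, because the derivatives of
$u$ and $v$ are bounded for $t$ bounded away from zero. They give
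\begin{align*}
 \Lambda'\le{}&\avg{j'J\psi(\cA-\cB)}+\avg{j\psi\,\nabla J\cdot(\cF-\cG)}
 +\avg{j\,(\psi\Delta J+\nabla\psi\cdot\nabla J)(\Theta_1-\Theta_2)}\\
 &+\avg{j\,\nabla J\cdot\nabla\psi\,(\cA-\cB)}
 +\avg{jJ\,(\nabla\psi\cdot\cF+\Delta\psi\,\cA)} .
\end{align*}
The terms on the first line are bounded as in Estimates \ref{est:1} and
\ref{est:2}. Here we use that $\psi\Delta J+\nabla\psi\cdot\nabla J$ has mean zero
in $y$, and that its $L^1$ norm in $y$ is at most $C\psi/r^2$. The fourth term is
at most $C\delta/(r\sqrt\eta)$. Since $f$ and $A$ are Lipschitz, \eqref{eq:AF} and
Lemma~\ref{lem:close} give $\abs\cF+\abs\cA\le CE+C\delta/\eta$. Hence the last
term is at most $C\Lambda+C\delta/\eta$.

Choose $r=\rho$ and $h=\eta=\rho^2$, and put
$R=\nu\rho+\gamma/\rho+\delta/\rho^3$. In view of \eqref{eq:wapriori},
\[
 \Lambda'\le C\Lambda+CR,\qquad
 \bigl|\Lambda(t)-\norm{u(t)-v(t)}_\psi\bigr|\le CR .
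\]
Gronwall's inequality yields $\norm{u(t)-v(t)}_\psi\le C(\norm{u_0-v_0}_\psi+R)$.
For general $v_0$ we apply this to $J_\rho\star v_0$ and use \eqref{eq:wcontr}.
This proves the theorem for regular pairs.

In the general case, approximate by regular pairs with $A',B'\le L+1$, and
truncate the data. As at the end of Section~\ref{sec:proof}, the approximate
solutions converge in $\norm\cdot_\psi$, uniformly on $[0,T]$. Their limits are
the entropy solutions, and the estimate passes to the limit. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The example for (a) has a rapidly oscillating flux. One diffusion acts only at
the values where the flux is nonzero, and is balanced by it. The other acts only
where the flux vanishes. We construct the example at unit scale and then rescale.
In this section, constants are independent of $n$.

\subsection{An example at unit scale}
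Let $\Phi\ge0$ be smooth and $1$-periodic, with support in $(0,\frac12)+\Z$ and
$\int_0^1\Phi=1$. Define smooth functions $F_n,A_n,B_n$ by $A_n(0)=B_n(0)=0$ and
\[
 F_n(\xi)=A_n'(\xi)=\Phi(n\xi)\mathbf 1_{[0,1]}(\xi),\qquad
 B_n'(\xi)=\Phi(n\xi+\tfrac12)\mathbf 1_{[0,1]}(\xi).
\]
Both $A_n$ and $B_n$ equal $0$ for $\xi\le0$ and $1$ for $\xi\ge1$. Moreover,
\begin{equation}\label{eq:ex}
 F_nB_n'=0,\qquad\abs{A_n-B_n}\le\frac1n,\qquad\abs{F_n'}\le Cn,\qquad
 0\le F_n,B_n'\le C .
\end{equation}
Let $\bar u(y)=-1$ for $y<0$, $\bar u(y)=y$ for $0<y<1$, and $\bar u(y)=2$ for
$y>1$. Then
\begin{equation}\label{eq:margin}
 \abs{F_n(\xi)-F_n(\bar u(y))}\le C\abs{\xi-\bar u(y)}\qquad
 \text{for }\xi\in\R,\ y\notin[0,1],
\end{equation}
because $F_n(\xi)\ne0$ implies $\abs{\xi-\bar u(y)}\ge1$ for such $y$. For
$\ell\ge5$, let $u^n$ and $v^n$ be the entropy solutions on $\R$ for the pairs
$(F_n,A_n)$ and $(F_n,B_n)$. As their common initial datum we take the
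$2\ell$-periodic function that equals $\bar u$ on $(-\ell,\ell)$.

\begin{lemma}\label{lem:example}
There are $c_1,\ell_0>0$ such that, for all $n$ and all $\ell\ge\ell_0$,
\[
 \sup_{0\le t\le1}\norm{u^n(t)-v^n(t)}_{L^1(-3,4)}\ge c_1 .
\]
\end{lemma}

\begin{proof}
We show that $u^n$ stays close to $\bar u$ on $(-3,4)$ and that $v^n$ does not.

Since $\partial_yA_n(\bar u)=F_n(\bar u)$, we have for every $c\in\R$
\[
 \sign(\bar u-c)\bigl(F_n(\bar u)-F_n(c)\bigr)-\partial_y\abs{A_n(\bar u)-A_n(c)}
 =-\sign(\bar u-c)F_n(c).
\]
The right-hand side is nonincreasing in $y$. Hence $\bar u$ is a stationary
entropy solution for $(F_n,A_n)$. Test \eqref{eq:kato} for $u^n$ and $\bar u$ with
a smooth positive weight that equals $1$ on $[-3,4]$ and $e^{-\abs y}$ for
$\abs y\ge5$. By \eqref{eq:margin}, the bound $A_n'\le C$, and Gronwall's
inequality,
\begin{equation}\label{eq:stay}
 \sup_{0\le t\le1}\norm{u^n(t)-\bar u}_{L^1(-3,4)}\le Ce^{-\ell},
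\end{equation}
with $C$ independent of $\ell$.

Next, put $m=\sup_{0\le t\le1}\norm{v^n(t)-\bar u}_{L^1(-3,4)}$ and $w=B_n(v^n)$.
Consider the entropy $\hat B(\xi)=\int_0^\xi B_n$. Since $F_nB_n'=0$, its flux is
$\int_0^\xi B_nF_n'=B_nF_n$. Let $\chi\in C_c^\infty(-3,4)$ be nonnegative and
equal to $1$ on $[-2,3]$. Then
\begin{align*}
 \int_0^1\!\!\int\chi\,w_y^2\,dy\,dt\le{}&
 \int\chi\bigl(\hat B(\bar u)-\hat B(v^n(1))\bigr)\,dy\\
 &+\int_0^1\!\!\int\Bigl(\chi'\,w\,F_n(v^n)+\tfrac12\chi''w^2\Bigr)\,dy\,dt .
\end{align*}
Indeed, the corresponding identity holds for the regular pair $(F_n,B_n+\eps I)$,
and we let $\eps\to0$ using weak lower semicontinuity. The right-hand side
vanishes if $v^n$ is replaced by $\bar u$. By \eqref{eq:ex} and
\eqref{eq:margin}, it is therefore at most $Cm$. On the other hand, for a.e.~$t$,
\[
 1=\int_1^2B_n(\bar u)\,dy-\int_{-1}^0B_n(\bar u)\,dy
 \le Cm+\int_{-1}^2\abs{w_y}\,dy .
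\]
Integrating in $t$ gives $1\le C(m+\sqrt m)$. Thus $m\ge2c_1$ for some $c_1>0$
independent of $n$ and $\ell$. In view of \eqref{eq:stay}, it remains to choose
$\ell_0$ large.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:sharp}}
Put $\eps=n^{-\sigma}$ and $k=2\ell n$, and let $e_1$ be the first unit vector.
The functions
\[
 u(t,x)=\eps\,u^n(t/T,kx_1),\qquad v(t,x)=\eps\,v^n(t/T,kx_1)
\]
are $1$-periodic. They are the entropy solutions of \eqref{eq:u} and \eqref{eq:v}
with
\[
 f(\xi)=g(\xi)=\frac{\eps}{Tk}F_n\Bigl(\frac\xi\eps\Bigr)e_1,\quad
 A(\xi)=\frac{\eps}{Tk^2}A_n\Bigl(\frac\xi\eps\Bigr),\quad
 B(\xi)=\frac{\eps}{Tk^2}B_n\Bigl(\frac\xi\eps\Bigr).
\]
By \eqref{eq:ex}, we can fix $\ell\ge\ell_0$ so large that all these functions
have Lipschitz constants at most $L$. For large $n$ the data are admissible, and
\[
 \norm{A-B}_\infty\le C_0n^{-(3+\sigma)},\qquad
 \mu(\rho)\le C_0\,\eps\min\{1,n\rho\}\le C_0\rho^\sigma .
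\]
Lemma~\ref{lem:example} gives $\sup_t\norm{u(t)-v(t)}_1\ge c_1\eps/(2\ell)$. This
proves case (a).

For case (b), take $A=B=0$, $g=0$, $u_0=v_0=\eps\sin(2\pi nx_1)$, and
\[
 f(\xi)=\frac{1}{2nT}\max\{-\eps,\min\{\xi,\eps\}\}\,e_1 .
\]
Then $\norm{f-g}_\infty=n^{-(1+\sigma)}/(2T)$, while $v(T)=u_0$ and $u(T)=-u_0$.
\qed

\begin{remark}\label{rem:third}
In case (a) the fluxes are smooth and uniformly Lipschitz, but their second
derivatives are unbounded as $n\to\infty$. No assumption on the flux can raise
the exponent of $\norm{A-B}_\infty$ above $1/3$ for $BV$ data. To see this, take
$f=g=0$, $A=0$, $u_0=v_0=n^{-1}\sin(2\pi nx_1)$, and
$B(\xi)=n^{-2}\max\{-n^{-1},\min\{\xi,n^{-1}\}\}$. Then
$\norm{A-B}_\infty=n^{-3}$, whereas $u(t)=u_0$ and $v(t)=e^{-4\pi^2t}u_0$.
\end{remark}

\end{document}
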